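\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf On the spectral extremal problem of planar graphs with arbitrary forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $\spex_{\cP}(n,\cF)$ be the largest spectral radius of an $n$-vertex planar graph with no subgraph in $\cF$. This quantity has mostly been studied one forbidden graph at a time. In 2024, Wang, Huang and Lin found the rough shape of the connected extremal graphs when the forbidden graph is not contained in $K_{2,n-2}$. In this paper, we treat all finite families $\cF$ for which $\spex_{\cP}(n,\cF)$ is unbounded. We prove that $\spex_{\cP}(n,\cF)$ has an asymptotic expansion to all orders in $n^{-1/2}$, with coefficients that are periodic in $n$ and computable from $\cF$. The same holds in every minor-closed class that excludes an apex graph, while in every other proper minor-closed class even the constant term is undecidable. When no member of $\cF$ is contained in $K_{2,n-2}$, we determine the extremal graphs for all large $n$. For general $\cF$ the answer is not eventually periodic: for $\cF=\{K_{2,4},W_4,W_5,W_6\}$ it depends on the exact power of $2$ dividing $n+5$. We also find the first three terms of $\spex_{\cP}(n,K_{2,t})$ for $t\geq 9$.

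\section{Introduction}

A graph is \textit{$\cF$-free} if none of its subgraphs belongs to the family $\cF$. The Tur\'an problem asks how many edges an $\cF$-free graph of order $n$ can have, and its planar version was introduced by Dowden \cite{Dow}. The spectral Tur\'an problem of Nikiforov \cite{Nik} replaces the number of edges by the \textit{spectral radius} $\rho(G)$, the largest eigenvalue of the adjacency matrix $A(G)$. It is a case of the Brualdi--Solheid problem \cite{BS}, which asks for the maximum $\spex(n,\cG)$ of $\rho(G)$ over the $n$-vertex members of a class $\cG$. The graphs attaining this maximum are called \textit{extremal}. If $\cG$ consists of the $\cF$-free members of a class $\cC$, we write $\spex_{\cC}(n,\cF)$ for the maximum and $\SPEX_{\cC}(n,\cF)$ for the set of extremal graphs. We denote the class of planar graphs by $\cP$ and the join of $G$ and $H$ by $G+H$.

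Boots and Royle \cite{BR} and Cao and Vince \cite{CV} conjectured that $K_2+P_{n-2}$ is the extremal planar graph for $n\geq 9$. Tait and Tobin \cite{TT} proved this for large $n$, and Liu, Ning and Wang \cite{LNW} recently proved it in full. With forbidden subgraphs, the problem has been solved for edge-disjoint cycles \cite{ZL}, vertex-disjoint cycles \cite{FLS}, a cycle of any length \cite{Zh2}, and various other graphs \cite{LLYC,YL,YLM}. Wang, Huang and Lin \cite{WHL} proved that if $F$ is not contained in $K_{2,n-2}$ and $n$ is large, then every connected graph in $\SPEX_{\cP}(n,F)$ contains $K_{2,n-2}$. They used this to settle wheels, friendship graphs and matchings. Their theorem does not say which edges should be added to $K_{2,n-2}$, and it does not apply to subgraphs of $K_{2,n-2}$. In this paper, we address both questions for arbitrary forbidden families.

A class is \textit{monotone} if it is closed under taking subgraphs. It is \textit{definable} if it is described by a monadic second-order sentence, that is, a sentence that quantifies over vertices, edges, sets of vertices and sets of edges. The $\cF$-free members of a minor-closed class form a monotone definable class whenever $\cF$ is finite \cite{CE,RS20}. Forbidding subdivisions of a fixed graph, or a fixed number of disjoint cycles, also preserves these two properties. Let
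$$k(\cG)=\sup\{k: K_{k,t}\in\cG \mbox{ for all } t\}.$$
If a monotone class misses a star, then its members have bounded degree and $\spex(n,\cG)$ is bounded. Otherwise $k(\cG)\geq1$, and we have the following structural theorem. It extends the theorem of \cite{WHL} and needs no connectivity assumption. Spanning complete bipartite subgraphs were found earlier by Byrne, Desai and Tait \cite{BDT} for many families with linear Tur\'an number, by Zhai, Fang and Lin \cite{ZFL} for excluded minors, and by Sun, Wang and Yang \cite{SWY} for excluded subdivisions.

\begin{thm}\label{thm::1}
Let $\cG$ be a monotone class of $d$-degenerate graphs with $k=k(\cG)\geq 1$, and choose $t$ with $K_{k+1,t}\notin\cG$. Suppose that $\cG$ is definable, or that $\cG\subseteq\cP$ and $k=2$. Then, for large $n$, every extremal graph is of the form $J+H$ with $|V(J)|=k$ and $\Delta(H)<t$.
\end{thm}

The difficulty lies in finding $H$. A graph is an \textit{apex graph} if the deletion of some vertex makes it planar. Planar graphs, outerplanar graphs and graphs on any fixed surface all exclude an apex graph as a minor. Our main result determines $\spex(n,\cG)$ in this setting up to an error smaller than any prescribed power of $n$.

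\begin{thm}\label{thm::2}
Let $Z$ be an apex graph, and let $\cG$ be a monotone definable class of $Z$-minor-free graphs with $k=k(\cG)\geq1$. Then there are periodic functions $c_0,c_1,\ldots:\mathbb{N}\to\mathbb{Q}$ such that, for every $K\geq 0$,
$$\spex(n,\cG)=\sqrt{kn}+\sum_{j=0}^{K}c_j(n)(kn)^{-j/2}+O\big(n^{-(K+1)/2}\big).$$
There is an algorithm that computes $k$, a period of $c_j$ and the values of $c_j$ from $Z$, $j$ and a sentence defining $\cG$. In particular, this applies to $\spex_{\cP}(n,\cF)$ for every finite family $\cF$ with no member contained in a star.
\end{thm}

The proof combines the walk series of a join, due to Zhang \cite{Zh1}, with Courcelle's extension of Parikh's theorem.

For planar graphs with $k=2$ we obtain the extremal graphs themselves. Xu and Chang \cite{XC} gave a partial description when $F$ is the join of $K_2$ and a linear forest, and Yin, Li and Meng \cite{YLM} asked for the extremal graphs when $F$ is a linear forest or a starlike tree. Put $J_0=2K_1$ and $J_1=K_2$. For $i\in\{0,1\}$, let $\cL_i$ be the class of linear forests $H$ such that $J_i+H$ is $\cF$-free. Among the members of $\cL_i$ of order $m$, if there are any, let $H_i(m)$ be the one with the fewest components and, subject to this, with the most components of order $1$, then the most of order $2$, and so on. For a graph $F$, consider the sets $S$ of at most two vertices such that $F-S$ is a linear forest, where $S$ must be independent if $i=0$. Let $s_i(F)$ be the minimum, over these $S$, of the largest order of a component of $F-S$, and let $s_i(F)=\infty$ if there is no such $S$.

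\begin{thm}\label{thm::3}
Let $\cF$ be a finite or infinite family, no member of which is contained in any $K_{2,t}$. For large $n$, the set $\SPEX_{\cP}(n,\cF)$ consists of the graphs of largest spectral radius among those of
$$2K_1+C_{n-2},\qquad 2K_1+H_0(n-2),\qquad K_2+H_1(n-2)$$
that exist and are $\cF$-free. If $\cL_i$ is infinite, then either $H_i(m)=P_m$ for all $m$, or there is an $\ell$ such that $H_i(m+\ell)=H_i(m)\cup P_\ell$ for all large $m$. For $\cF=\{F\}$, with the conventions $1/\infty=0$ and $1/0=\infty$,
$$\spex_{\cP}(n,F)=\sqrt{2n}+\max\Big\{1-\frac{1}{s_0(F)-1},\ \frac32-\frac{1}{s_1(F)-1}\Big\}+O(n^{-1/2}).$$
\end{thm}

Now consider the subgraphs of $K_{2,t}$. Up to isolated vertices, each of them is a graph $F(c,p,r)$ with $p\geq r$. This graph consists of two nonadjacent vertices with $c$ common neighbors and with $p$ and $r$ private neighbors, respectively. Here $k=1$ unless the graph is a star, and $H$ is outerplanar.

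\begin{thm}\label{thm::4}
Let $F=F(c,p,r)$ with $p\geq r$ and $\Delta:=c+r-1\geq 8$. If $p>r$ or $c\notin\{1,2,3\}$, then
$$\spex_{\cP}(n,F)=\sqrt n+2+\frac{(\Delta-2)^2}{2(\Delta-4)\sqrt n}+O(n^{-1}).$$
In particular, this holds for $F=K_{2,t}$ with $t\geq9$ and $\Delta=t-1$.
\end{thm}

For $k=1$ we do not identify the extremal graphs in general. The next result shows that they have no periodic description like that of Theorem \ref{thm::3}, and that the periods in Theorem \ref{thm::2} must be allowed to grow with $j$. Let $W_j=K_1+C_{j-1}$ be the wheel of order $j$.

\begin{thm}\label{thm::5}
Let $\cF=\{K_{2,4},W_4,W_5,W_6\}$. There are rational numbers $a_0,a_1,\ldots$ such that, for every fixed $\nu\geq3$ and $n+5\equiv 2^\nu\pmod{2^{\nu+1}}$,
$$\spex_{\cP}(n,\cF)=\sqrt n+\sum_{j=0}^{2\nu}a_jn^{-j/2}-\frac{1}{2n^{\nu}}+O(n^{-\nu-1/2}).$$
Hence every period of $c_{2\nu}$ is divisible by $2^{\nu+1}$.
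\end{thm}

Finally, the algorithm of Theorem \ref{thm::2} cannot be extended to any other minor-closed class, and exact questions become undecidable once a star is forbidden. For a single forbidden star, estimates were given by Dvo\v{r}\'ak and Mohar \cite{DM}. For undecidability in hypergraph Tur\'an problems, see \cite{LL}.

\begin{thm}\label{thm::6}
\begin{enumerate}[(i)]
\item Let $\cC$ be a proper minor-closed class containing all apex graphs. It is undecidable whether a given finite family $\cF$, with no member contained in a star, satisfies $\spex_{\cC}(n,\cF)=\sqrt n+2+o(1)$.
\item It is undecidable whether a given finite family $\cF$ containing $K_{1,5}$ satisfies $\spex_{\cP}(n,\cF)=4-o(1)$.
\end{enumerate}
\end{thm}

Throughout, the class is fixed and $n\to\infty$. We make no attempt to estimate how large $n$ has to be.

\section{Key Lemmas}\label{sec::2}

In this section, we collect the spectral and logical tools used later.

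\begin{lem}[Hayes \cite{Hay}]\label{lem::1}
If $G$ is $d$-degenerate, then $\rho(G)\leq 2\sqrt{d\,\Delta(G)}$.
\end{lem}
\begin{proof}
Orient $G$ with all out-degrees at most $d$. Then $A(G)=M+M^T$, where $M$ has row sums at most $d$ and column sums at most $\Delta(G)$. Thus $\|M\|^2\leq d\,\Delta(G)$.
\end{proof}

Let $w_j(H)=\one^TA(H)^j\one$ be the number of walks of length $j$ in $H$. For $x>\rho(H)$, put
$$\varphi_H(x)=\one^T(xI-A(H))^{-1}\one=\sum_{j\geq0}w_j(H)x^{-j-1}.$$
Part (i) of the next lemma is the two-part case of Zhang's formula \cite{Zh1}.

\begin{lem}\label{lem::2}
Let $G=J+H$ have order $n$, with $|V(J)|=k\geq1$, and let $\rho=\rho(G)$.
\begin{enumerate}[(i)]
\item $\rho$ is the unique $x>\max\{\rho(J),\rho(H)\}$ with $\varphi_J(x)\varphi_H(x)=1$.
\item If $\rho(H')<\rho$ and $\varphi_{H'}(\rho)>\varphi_H(\rho)$, then $\rho(J+H')>\rho$.
\item If $k$ and $\Delta(H)$ are bounded, then $\rho=\sqrt{kn}+e(J)/k+e(H)/n+O(n^{-1/2})$.
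\end{enumerate}
\end{lem}
\begin{proof}
Let $y$ and $z$ be the parts of the Perron vector on $J$ and $H$. Then $y=(\one^Tz)(\rho I-A(J))^{-1}\one$ and $z=(\one^Ty)(\rho I-A(H))^{-1}\one$. Summing the entries gives $\varphi_J(\rho)\varphi_H(\rho)=1$. Since all the functions $\varphi$ are strictly decreasing, (i) and (ii) follow. With $m=n-k$ we have $\rho\geq\sqrt{km}$, and (i) reads
$$\rho^2=km\Big(1+\frac{2e(J)}{k\rho}+O(\rho^{-2})\Big)\Big(1+\frac{2e(H)}{m\rho}+O(\rho^{-2})\Big).$$
This gives (iii).
\end{proof}

Two graphs with $k$ labelled vertices are \textit{glued} by taking their disjoint union and identifying equally labelled vertices. A set of vectors is \textit{semilinear} if it is a finite union of \textit{linear sets} $b+\mathbb{N}p_1+\cdots+\mathbb{N}p_s$, where $b,p_1,\ldots,p_s$ are nonnegative integer vectors. We use Courcelle's recognizability and semilinearity theorems; see \cite{Cou}, \cite[Chapters 5 and 7]{CE} and \cite{FM}.

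\begin{lem}[Courcelle]\label{lem::3}
\begin{enumerate}[(i)]
\item Let $\cG$ be definable and $k\geq1$. On graphs with $k$ labelled vertices there is an equivalence relation with finitely many classes that is compatible with gluing, and such that equivalent graphs are both in $\cG$ or both outside $\cG$. The relation is computable from $k$ and the defining sentence.
\item Let $\psi(X_1,\ldots,X_r)$ be a monadic second-order formula whose free variables are vertex sets, and let $w\geq1$. The vectors $(|X_1|,\ldots,|X_r|)$, taken over all graphs of treewidth at most $w$ and all tuples satisfying $\psi$, form a semilinear set. A description of this set is computable from $\psi$ and $w$.
\end{enumerate}
\end{lem}

The first assertion of the next lemma is also observed in \cite{WHL}.

\begin{lem}\label{lem::4}
\begin{enumerate}[(i)]
\item Let $|V(J)|=2$. Then $J+H$ is planar if and only if $H$ is a linear forest, or $H$ is a cycle and $J=2K_1$.
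\item For every monotone class $\cL$ of linear forests there is a $T$ with the following property. If $H\in\cL$ has at least $T$ components isomorphic to $P_s$, then $H\cup P_{s'}\in\cL$ for all $s'\leq s$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The listed joins are planar. A vertex of degree at least $3$ in $H$ gives a $K_{3,3}$. A cycle in $H$, together with an edge of $J$ or a further vertex of $H$, gives a $K_5$-minor.

(ii) Encode a linear forest by the list of the orders of its paths. By Higman's lemma \cite{Hig}, only finitely many linear forests are minimal outside $\cL$. Let $T$ bound their orders. A copy of one of them in $H\cup P_{s'}$ must meet the new path, so it misses some component $P_s$ of $H$. Moving the part in $P_{s'}$ to this component gives a copy in $H$, a contradiction.
\end{proof}

\begin{lem}\label{lem::5}
Let $\cG$ be as in Theorem \ref{thm::1}. There is a $T$ such that, if $J+H\in\cG$, $|V(J)|=k$ and $H$ has at least $T$ isolated vertices, then $J+(H\cup K_1)\in\cG$. If $\cG$ is definable, then $k$ and $t$ are computable from its sentence.
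\end{lem}
\begin{proof}
In the planar case with $k=2$, apply Lemma \ref{lem::4} with $s=1$ to the two classes of linear forests $H$ with $J_i+H\in\cG$.

Let $\cG$ be definable. Label the $j$ vertices on the first side of $K_{j,a}$. Gluing $K_{j,a}$ to $K_{j,b}$ gives $K_{j,a+b}$. By Lemma \ref{lem::3} (i), we can find $T_j,Q_j\geq1$ such that $K_{j,T_j}$ is equivalent to $K_{j,T_j+Q_j}$. Take $T=T_k$. Then $J+(H\cup Q_kK_1)\in\cG$, and the first assertion follows by monotonicity. Likewise, $K_{j,T_j}\in\cG$ implies $K_{j,a}\in\cG$ for all $a$. So $k+1$ is the least $j$ with $K_{j,T_j}\notin\cG$, and we may take $t=T_{k+1}$.
\end{proof}

\section{A structural theorem for spectral extremal graphs in sparse classes}\label{sec::3}

In this section, we prove Theorem \ref{thm::1}.

{\flushleft\it Proof of Theorem \ref{thm::1}.} Let $G$ be extremal, with vertex set $V$, and put $\rho=\rho(G)$. Since $K_{k,n-k}\in\cG$, Lemma \ref{lem::1} gives $\sqrt{k(n-k)}\leq\rho\leq2\sqrt{dn}$.

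\begin{claim}\label{claim::3.1}
Some set $B$ of $k$ vertices has $n-o(n)$ common neighbors.
\end{claim}
\begin{proof}
Fix a small $\varepsilon>0$, and let $D$ be the set of vertices of degree at least $\varepsilon n$. Then $|D|\leq2d/\varepsilon$, and $\rho(G-D)\leq2\sqrt{d\varepsilon n}$ by Lemma \ref{lem::1}. As $G$ is $K_{k+1,t}$-free, at most $t\binom{|D|}{k+1}$ vertices have more than $k$ neighbors in $D$. Let $M$ be the bipartite graph formed by the edges between $D$ and those vertices outside $D$ that have at most $k$ neighbors in $D$. All but $O_\varepsilon(1)$ edges of $G$ lie in $M$ or in $G-D$. Hence $\rho(M)\geq\rho-2\sqrt{d\varepsilon n}-O_\varepsilon(1)$. With $\eta=5\sqrt{kd\varepsilon}$ and $n$ large, there is thus a nonnegative unit vector $y$ on $D$ such that
\begin{equation}\label{equ::1}
\sum_{v\notin D}\Big(\sum_{u\in N_M(v)}y_u\Big)^2=\rho(M)^2\geq(k-\eta)n.
\end{equation}
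The term of $v$ is at most $|N_M(v)|\leq k$, and some term is at least $k-\eta$. So $|D|\geq k$, and the set $B$ of the $k$ largest coordinates of $y$ satisfies $\sum_{u\in B}y_u\geq\sqrt{k-\eta}$. It follows that $\|y-\one_B/\sqrt k\|^2\leq2\eta/k$. If $N_M(v)\neq B$, then the term of $v$ is therefore at most
$$\Big(\frac{k-1}{\sqrt k}+\sqrt{2\eta}\Big)^2\leq k-\frac12.$$
By \eqref{equ::1}, there are at most $2\eta n$ such vertices $v\notin D$. Since $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

Let $R$ be the set of common neighbors of $B$, and let $U=V\setminus(B\cup R)$. Every vertex outside $B$ has fewer than $t$ neighbors in $R$, because $G$ is $K_{k+1,t}$-free. It therefore suffices to prove that $U=\emptyset$.

We have $\Delta(G-B)\leq t+|U|=o(n)$, and so $\rho(G-B)=o(\rho)$. Let $x$ be a nonnegative eigenvector for $\rho$, and let $\bar x$ be its restriction to $V\setminus B$. Then $\bar x=(\rho I-A(G-B))^{-1}b$, where $b_v=\sum_{u\in N(v)\cap B}x_u$. In particular $x$ does not vanish on $B$, and we normalize it by $\sum_{u\in B}x_u=1$. Then $0\leq b_v\leq1$, whence $\|\bar x\|=O(1)$. For $v\notin B$, the Cauchy--Schwarz inequality gives
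$$\rho x_v\leq1+\sqrt{\Delta(G-B)}\,\|\bar x\|=o(\rho),$$
so $x_v=o(1)$ uniformly in $v$. Also $x_v\geq1/\rho$ on $R$, and hence $x_u\geq|R|/\rho^2\geq\mu:=1/(5d)$ on $B$.

Suppose that $U\neq\emptyset$. For a graph $G'$, write $q_{G'}(z)=z^T(A(G')-\rho I)z$, where $z$ is restricted to $V(G')$. Each $v\in U$ misses a vertex of $B$, so
$$b'_v:=\sum_{u\in N(v)\setminus U}x_u\leq1-\mu+o(1)\leq1-\mu/2.$$
The restriction of $x$ to $U$ equals $(\rho I-A(G[U]))^{-1}b'$. Consequently,
\begin{equation}\label{equ::2}
0=q_G(x)=q_{G-U}(x)+b'^T(\rho I-A(G[U]))^{-1}b'\leq q_{G-U}(x)+(1+o(1))(1-\mu/2)^2\frac{|U|}{\rho}.
\end{equation}
The sum of $x_ux_v$ over the edges $uv$ of $G[R]$ is at most $t\|\bar x\|^2=O(1)$. Let $T$ be as in Lemma \ref{lem::5}. By averaging, there are $T$ vertices of $R$ whose incident edges in $G[R]$ contribute $O(1/n)$ to this sum. Delete these edges, and change the neighborhood of every vertex of $U$ to $B$. The resulting graph $G'$ lies in $\cG$ by monotonicity and Lemma \ref{lem::5}.

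Let $x'$ equal $1/\rho$ on $U$ and agree with $x$ elsewhere. Each vertex of $U$ contributes $2/\rho-1/\rho$ to $q_{G'}(x')$. By \eqref{equ::2},
$$q_{G'}(x')\geq\big(1-(1-\mu/2)^2-o(1)\big)\frac{|U|}{\rho}-O(1/n)>0.$$
Thus $\rho(G')>\rho$, a contradiction.\qed

\section{Proof of Theorems \ref{thm::2}--\ref{thm::6}}\label{sec::4}

By Theorem \ref{thm::1} and Lemma \ref{lem::2}, it remains in each case to maximize $\varphi_H$ over the admissible graphs $H$. Throughout this section, $m=n-k$ is the order of $H$.

\subsection{The complete asymptotic expansion}

{\flushleft\it Proof of Theorem \ref{thm::2}.} Graphs with no $Z$-minor have bounded degeneracy \cite{Mad}, so Theorem \ref{thm::1} applies. By Lemma \ref{lem::5}, we can compute $k$ and $t$. Fix $K$ and put $N=K+1$. For each graph $J$ of order $k$, let
$$S_J=\{(w_0(H),\ldots,w_N(H)):J+H\in\cG,\ \Delta(H)<t\}.$$

\begin{claim}\label{claim::4.1}
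The set $S_J$ is semilinear, and a description of it can be computed.
\end{claim}
\begin{proof}
Choose a vertex $z$ such that $Z-z$ is planar. If $J+H\in\cG$, then $H$ has no $(Z-z)$-minor. By the excluded grid theorem \cite{RS5}, the treewidth of $H$, and hence that of $J+H$, is bounded by a computable function of $Z$ and $k$. (This use of apex graphs goes back to Eppstein \cite{Epp}.)

Take free variables $X_{j,a}$ for $0\leq j\leq N$ and $0\leq a\leq t^j$. Let $\psi$ state that $G\in\cG$ and that there is a vertex set $B$ with the following properties:
\begin{itemize}
\item $B$ induces $J$ and is completely joined to $H=G-B$, and $\Delta(H)<t$;
\item $X_{j,a}$ is the set of vertices of $H$ at which exactly $a$ walks of length $j$ in $H$ start.
\end{itemize}
Both properties are first-order in $B$ and the $X_{j,a}$. Since $w_j(H)=\sum_a a|X_{j,a}|$, the set $S_J$ is the image of the semilinear set of Lemma \ref{lem::3} (ii) under a linear map with nonnegative integer coefficients.
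\end{proof}

For $w\in S_J$ with $w_0=m$ large, let $r_J(w)\geq\sqrt{km}$ be the unique root of
\begin{equation}\label{equ::3}
x^2=\Big(\sum_{i\geq0}w_i(J)x^{-i}\Big)\Big(\sum_{j=0}^Nw_jx^{-j}\Big).
\end{equation}
Suppose that $w$ comes from $H$. By Lemma \ref{lem::2} (i), $\rho(J+H)$ solves the same equation with $N$ replaced by $\infty$. Both right-hand sides are nonincreasing in $x$. Since $w_j(H)\leq t^jm$, their ratio is $1+O(x^{-N-1})$. Hence $0\leq\rho(J+H)-r_J(w)=O(n^{-N/2})$, and Theorem \ref{thm::1} gives
\begin{equation}\label{equ::4}
\spex(n,\cG)=\max\{r_J(w):|V(J)|=k,\ w\in S_J,\ w_0=m\}+O(n^{-N/2}).
\end{equation}

\begin{claim}\label{claim::4.2}
We can compute finitely many candidates $(J,w(n))$ such that, for all large $n$, the maximum in \eqref{equ::4} is attained by one of them. Each candidate is defined for the large $n$ in one residue class, lies in $S_J$, and has the form $w_j(n)=\alpha_jn+\beta_j$ with $\alpha_j,\beta_j\in\mathbb{Q}$, $\alpha_0=1$ and $\beta_0=-k$.
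\end{claim}
\begin{proof}
We use the exchange argument known from the knapsack problem \cite{GG}. Consider one of the linear sets $b+\mathbb{N}p_1+\cdots+\mathbb{N}p_s$ that make up $S_J$, with all $p_i\neq0$. For large $m$ we may ignore those with $s=0$. As $w_j\leq t^jw_0$ on $S_J$, the initial coordinate $\pi_i$ of each $p_i$ is positive. Number the $p_i$ so that $p_1/\pi_1$ is lexicographically largest among the vectors $p_i/\pi_i$.

Replace $\pi_1$ copies of $p_i$ by $\pi_i$ copies of $p_1$. This preserves $w_0$ and adds to $w$ a fixed lexicographically nonnegative vector. So it does not decrease $\sum_j w_jx^{-j}$ for $x$ above a constant, and it does not decrease $r_J(w)$ for large $m$. We may therefore assume that each $p_i$ with $i\geq2$ is used fewer than $\pi_1$ times. Then $w=b'+(m-b'_0)p_1/\pi_1$ for one of finitely many vectors $b'$. This vector belongs to $S_J$ whenever $m\geq b'_0$ and $m\equiv b'_0\pmod{\pi_1}$.
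\end{proof}

For a candidate, substitute $\varepsilon=(kn)^{-1/2}$ and $x=y/\varepsilon$ in \eqref{equ::3}. We obtain
$$y^2=\Big(\sum_{i\geq0}w_i(J)(\varepsilon/y)^i\Big)\sum_{j=0}^N\Big(\frac{\alpha_j}{k}+\beta_j\varepsilon^2\Big)(\varepsilon/y)^j.$$
At $\varepsilon=0$ this is $y^2=1$. By the implicit function theorem, the solution near $y=1$ is a convergent power series $y(\varepsilon)$, and its coefficients are rational numbers that can be computed recursively. Since $r_J(w(n))=\sqrt{kn}+O(1)$, we have $r_J(w(n))=y(\varepsilon)/\varepsilon$ for large $n$.

Let $Q$ be a common multiple of the moduli of the candidates. On each residue class modulo $Q$, choose an available candidate whose series, truncated after $\varepsilon^{K+1}$, is lexicographically largest. By \eqref{equ::4}, it gives the required expansion, with $c_0,\ldots,c_K$ of period $Q$. Asymptotic expansions along an arithmetic progression are unique, so the functions $c_j$ do not depend on $K$.\qed

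\subsection{The spectral extremal graphs when $K_{2,n-2}$ is allowed}

{\flushleft\it Proof of Theorem \ref{thm::3}.} By Theorem \ref{thm::1} and Lemma \ref{lem::4} (i), an extremal graph is $2K_1+C_m$, or it is $J_i+H$ with $H\in\cL_i$ and $\cL_i$ infinite. In the latter case we must show that $H=H_i(m)$. This is clear if $\cL_i$ contains all paths, since every other linear forest of order $m$ is a proper subgraph of $P_m$.

Assume then that the paths in $\cL_i$ have bounded order. Take $T$ from Lemma \ref{lem::4} (ii), and let $\ell$ be maximal with $TP_\ell\in\cL_i$. Every member of $\cL_i$ has fewer than $T$ components of order greater than $\ell$. Moreover, $\cL_i$ contains the forest $H^*$ consisting of $\lfloor m/\ell\rfloor$ copies of $P_\ell$ and at most one shorter path.

Write $\rho=\rho(J_i+H)=q+1/q$ with $0<q<1$, so that $q\to0$. The vector $y=(\rho I-A(P_s))^{-1}\one$ has the entries
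$$y_j=\frac1{\rho-2}\Big(1-\frac{q^j+q^{s+1-j}}{1+q^{s+1}}\Big),$$
since these satisfy $\rho y_j-y_{j-1}-y_{j+1}=1$ and $y_0=y_{s+1}=0$. Summing, we find that a linear forest $H'$ of order $m$ with $n_s$ components $P_s$ satisfies
\begin{equation}\label{equ::5}
\varphi_{H'}(\rho)=\frac1{\rho-2}\Big(m-\frac{2q}{1-q}\sum_sn_s(1-\theta_s)\Big),\qquad\theta_s=\frac{q^s(1+q)}{1+q^{s+1}}=q^s(1+O(q)).
\end{equation}
By Lemma \ref{lem::2} (ii), $H$ minimizes $\sum_sn_s(1-\theta_s)$. Comparing $H$ with $H^*$ gives
$$\sum_{s\neq\ell}n_s\Big((1-\theta_s)-\frac s\ell(1-\theta_\ell)\Big)\leq1.$$
The coefficient of $n_s$ is $1-s/\ell+O(q)$, and $\sum_{s>\ell}n_s<T$. Hence $H$ has $O(1)$ components other than $P_\ell$. The same is true of $H_i(m)$, because it has at most $\lceil m/\ell\rceil$ components.

Thus the numbers $n_s$ for $H$ and for $H_i(m)$ differ by bounded integers. For small $q$, their values of $\sum_sn_s(1-\theta_s)$ therefore compare as the vectors $(\sum_sn_s,-n_1,-n_2,\ldots)$ do in lexicographic order. Since $H_i(m)$ is the unique lexicographic minimum, $H=H_i(m)$.

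For large $m$, both $H_i(m)$ and $H_i(m+\ell)$ have more than $T$ components $P_\ell$. Adding or deleting one such component preserves membership in $\cL_i$ and respects the lexicographic order. So $H_i(m+\ell)=H_i(m)\cup P_\ell$.

Finally, let $\cF=\{F\}$ and $s_i=s_i(F)$. The graph $J_i+aP_s$ contains $F$ for large $a$ if and only if $s\geq s_i$. Hence $\cL_i$ is finite if $s_i=1$, it contains all paths if $s_i=\infty$, and otherwise $\ell=s_i-1$. In the last two cases, $e(H_i(m))=(1-1/(s_i-1))m+O(1)$. For large $m$, the graph $2K_1+C_m$ is $F$-free only if $s_0=\infty$. The formula now follows from Lemma \ref{lem::2} (iii).\qed

\subsection{The spectral extremal problem for $K_{2,t}$-free planar graphs}

We first find the largest possible sum of squares of the degrees of $H$.

\begin{lem}\label{lem::6}
Let $\Delta\geq8$ and $b=\Delta+13+\frac4{\Delta-4}$. Every outerplanar graph $H$ of order $m$ with $\Delta(H)\leq\Delta$ satisfies $w_1(H)\leq4m$ and $w_2(H)\leq bm+O(1)$. For every $m$, some such graph has $w_1(H)=4m-O(1)$ and $w_2(H)=bm-O(1)$.
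\end{lem}
\begin{proof}
Put $a=\Delta+\frac\Delta{\Delta-4}=b-12\geq10$ and $\eta(d)=(d-3)(a-d)$. Then
$$\eta(2)=2-a,\qquad\eta(3)=0,\qquad\eta(4)=a-4,\qquad\eta(\Delta)=a.$$
Since $\eta$ is concave and $\eta(5)=2a-10\geq a$, we have $\eta(d)\geq a$ for $5\leq d\leq\Delta$. Extend $H$ to a maximal outerplanar graph $\widehat H$ on the same vertices, and put $d_v=\min\{d_{\widehat H}(v),\Delta\}$. Then $w_1(H)\leq\sum_v d_v\leq4m$. The identity $d^2=(a+3)d-3a-\eta(d)$ gives
\begin{equation}\label{equ::6}
w_2(H)\leq\sum_vd_v^2\leq bm-\sum_v\eta(d_v).
\end{equation}
Call the vertices of degree $2$ in $\widehat H$ \textit{ears}. If there are at most three ears, then the last sum is at least $-3a$. We show that it is nonnegative otherwise.

The ears cut the outer cycle into \textit{gaps}. Give a gap the value $2-a+\sum\eta(d_v)$, where the sum is over its vertices. These values add up to $\sum_v\eta(d_v)$. Recall that consecutive neighbors of a vertex of $\widehat H$ are adjacent. Hence, if $x$ is a neighbor of an ear $v$ and we follow the outer cycle from $v$ away from $x$, then all vertices up to and including the first one of degree other than $3$ are adjacent to $x$. A gap with no vertex of degree at least $4$ would therefore make $\widehat H$ a fan, which has only two ears. Call a gap \textit{light} if it has one vertex of degree $4$ and all its other vertices have degree $3$. A light gap has value $-2$, and every other gap has value at least $2$. So it suffices to show that no two light gaps are consecutive.

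Let a light gap lie between the ears $v$ and $v'$, and let $z$ be its vertex of degree $4$. Let $x$ and $y$ be the neighbors of $v$ and $v'$ outside this gap. They are distinct and not consecutive on the outer cycle, as there are more than two ears. By the observation above, $zx$ and $zy$ are the two chords at $z$, and so $x$ is adjacent to $y$. Thus $xz$ and $xy$ are chords, and $x$ has degree at least $4$. Suppose that the gap containing $x$, between $v$ and $v''$ say, is also light. Then $x$ is its vertex of degree $4$, and the chords at $x$ lead to the neighbors of $v$ and $v''$ outside that gap. These neighbors must be $z$ and $y$, respectively. So $y$ is adjacent to both $v'$ and $v''$, and there are only three ears, a contradiction.

For the construction, start with the square of a path of order $h\geq4$, which is maximal outerplanar and has maximum degree at most $4$. At each vertex $x$, write $\Delta-d(x)$ as a sum of two integers that are at least $2$, and assign one to each outer edge at $x$. Suppose that the outer edge $xy$ receives $\alpha$ from $x$ and $\beta$ from $y$. Add a path on $\alpha+\beta-1$ new vertices, and join its first $\alpha$ vertices to $x$ and its last $\beta$ vertices to $y$. The result is maximal outerplanar of order $(\Delta-4)h+6$. It has $h$ vertices of degree $\Delta$, $h$ of degree $4$ and $2h$ of degree $2$, and all others have degree $3$. So $\sum_v\eta(d_v)=0$, and \eqref{equ::6} is tight up to $O(1)$. Adding $O(1)$ isolated vertices gives every order.
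\end{proof}

{\flushleft\it Proof of Theorem \ref{thm::4}.} Here $k=1$, so the extremal graphs have the form $K_1+H$ with $H$ outerplanar. We claim that, for large $n$, such a join is $F$-free if and only if $\Delta(H)\leq\Delta$. A vertex of degree at least $c+r$ in $H$, together with the dominating vertex, gives the two centers of a copy of $F$. Conversely, suppose that $\Delta(H)\leq c+r-1$ and that $F\subseteq K_1+H$. If the dominating vertex were a center, the other center would have $c+r$ neighbors in $H$. So both centers lie in $H$. Their degrees force $p=r$ and force the dominating vertex to be one of their $c$ common neighbors. As $H$ is $K_{2,3}$-free, we get $1\leq c\leq3$, contrary to our assumption.

By Lemmas \ref{lem::2} and \ref{lem::6}, the maximum spectral radius satisfies $\rho^2=m(1+4/\rho+b/\rho^2+O(\rho^{-3}))$. Hence
$$\rho=\sqrt m+2+\frac{b-12}{2\sqrt m}+O(m^{-1})=\sqrt n+2+\frac{b-13}{2\sqrt n}+O(n^{-1}).$$
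Since $b-13=(\Delta-2)^2/(\Delta-4)$, the result follows.\qed

\subsection{A family with no periodic solution}

We shall use the following fact: $K_1+F\subseteq K_1+H$ if and only if $F\subseteq H$. It holds because deleting any one vertex from $K_1+F$ leaves a copy of $F$.

{\flushleft\it Proof of Theorem \ref{thm::5}.} Here $k=1$. The graph $K_1+H$ is planar and $\cF$-free if and only if $H$ is outerplanar, $\Delta(H)\leq3$ and $H$ has no cycle of length less than $6$. Let $K_1+H$ be extremal, with spectral radius $\rho$. Put $L=(n+5)/8$ and $h=\nu-3$. Then $m=8L-6$, and $L/2^h$ is an odd integer.

Let $A=A(H)$, $\delta=3\cdot\one-A\one$ and $u_j=\delta^TA^j\delta$. From $(xI-A)\one=(x-3)\one+\delta$ we obtain
\begin{equation}\label{equ::7}
\varphi_H(x)=\frac m{x-3}-\frac{3m-2e(H)}{(x-3)^2}+\frac1{(x-3)^2}\sum_{j\geq0}u_jx^{-j-1}.
\end{equation}
If two subcubic graphs on the same vertices differ in $s$ edges, then their values of $w_j$, and also of $u_j$, differ by $O(s(j+1)3^j)$. By Lemma \ref{lem::2} (ii), the following two \textit{improvements} of $H$ within its class are therefore impossible for large $n$:
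\begin{itemize}
\item changing $O(s)$ edges so that $e(H)$ increases by $s\geq 1$;
\item for a fixed $j$, changing $O(1)$ edges so that $e(H),u_0,\ldots,u_{j-1}$ are preserved and $u_j$ increases.
\end{itemize}

A \textit{hexagonal tree} is a $2$-connected subcubic outerplanar graph whose inner faces are all hexagons. With $f$ hexagons, it has $4f+2$ vertices and $5f+1$ edges. Its weak dual is a subcubic tree, whose vertices we call \textit{nodes}. Every subcubic tree arises in this way.

\begin{claim}\label{claim::4.3}
$H$ is a hexagonal tree. Its weak dual $Y$ has $L$ leaves and no node of degree $2$.
\end{claim}
\begin{proof}
By Lemma \ref{lem::2} (iii) and comparison with a hexagonal tree, $H$ is not a forest. Let $H$ have $\kappa$ components and $\beta$ bridges, and let $\sigma$ be the sum of $|F|-6$ over its inner faces $F$. Deleting the bridges leaves $\kappa+\beta$ pieces. Each is $2$-connected or a single vertex, and at least one is $2$-connected. So the boundary of the outer face has length at least $2\beta+m-(\kappa+\beta-1)$. Euler's formula now gives
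$$g:=5m-6-4e(H)\geq\sigma+\beta+5(\kappa-1).$$
If $g=0$, then $H$ is a hexagonal tree. Suppose that $g>0$, and delete the $O(g)$ edges that lie on no hexagonal face. This leaves $O(g)$ components, each a hexagonal tree or a single vertex. Every hexagonal tree has an edge whose ends both have degree $2$, and identifying such edges of two hexagonal trees gives a hexagonal tree. Merge the nontrivial components in this way. Then use the $O(g)$ spare vertices to attach further hexagons. We obtain a hexagonal tree of order $m$, which has $g/4$ more edges than $H$ and differs from it in $O(g)$ edges. This is an improvement, a contradiction.

Now $\delta$ is the indicator vector of the vertices of degree $2$. So $u_j$ counts the walks of length $j$ between such vertices, and $u_0=4L$. A leaf of $Y$ contributes $6$ to $u_1$, a node of degree $2$ contributes at most $2$, and a node of degree $3$ contributes $0$. Since $Y$ has $2L-2$ nodes, the number of nodes of degree $2$ is even. If it is positive, suppress one of them and attach a new leaf to another. This can be done by changing $O(1)$ edges of $H$, and it increases $u_1$, a contradiction.
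\end{proof}

An \textit{$i$-branch} is a component of $Y$ minus an edge that is a complete binary tree of height $i$, rooted at its end of that edge. The other end of the edge is its \textit{parent}, and the chord of $H$ dual to the edge is its \textit{base}. We also regard a branch as the union of its hexagons, and we call its vertices of degree $2$ in $H$ \textit{tips}. For fixed $i$ and large $n$, distinct $i$-branches are vertex-disjoint and at most two of them have the same parent. Two $i$-branches with the same parent are \textit{paired}. Let $N_i$ be the number of $i$-branches, and let $d_i$ be the number of unpaired ones.

\begin{claim}\label{claim::4.4}
There are rational numbers $\mu_j$, independent of $Y$ and $i$, with the following property. The number of walks of length $j$ whose ends are both tips of $i$-branches is $2^iN_i\mu_j$ for $j\leq2i+2$, and $2^iN_i\mu_j-d_i$ for $j=2i+3$.
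\end{claim}
\begin{proof}
By induction on $i$, each end of the base of an $i$-branch has distance $i+1$ from the set of its tips, and this distance is realized by exactly one path. A walk between two tips of the same branch that leaves the branch thus has length at least $2i+4$. So for $j\leq2i+3$ the number of walks within one branch is a constant $t_j(i)$.

A walk between tips of different $i$-branches has length at least $2i+3$. Equality needs an edge joining their bases. Such an edge exists only if the branches are paired, and then it is unique. Hence each pair contributes exactly two walks of length $2i+3$.

In particular, $t_j(i+1)=2t_j(i)$ for $j\leq2i+2$, and $t_{2i+3}(i+1)=2t_{2i+3}(i)+2$. Define $\mu_j=2^{-i}t_j(i)$ for any $i$ with $j\leq2i+2$. Then $2^i\mu_{2i+3}=t_{2i+3}(i)+1$. As there are $(N_i-d_i)/2$ pairs, the claim follows.
\end{proof}

Let $Z_i$ be the set of leaves of $Y$ that lie in no $i$-branch. Then $Z_0=\emptyset$ and $|Z_{i+1}|=|Z_i|+2^id_i$.

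\begin{claim}\label{claim::4.5}
For each fixed $i$ we have $|Z_i|=O(1)$. If $Z_i=\emptyset$, then $d_i\leq1$.
\end{claim}
\begin{proof}
We use induction on $i$, so assume that $|Z_i|=O(1)$. Let $X$ and $X'$ be unpaired $i$-branches. Detach $X$ and suppress its parent. Then subdivide the edge between $X'$ and its parent, and attach $X$ to the new node. (Similar exchanges are used for greedy trees in \cite{BL}.) This changes $O(1)$ edges of $H$, all within bounded distance of $X$ or $X'$. It preserves the $i$-branches and the existing pairs, and it creates a new pair.

Suppose that $X$ and $X'$ are farther than a suitable constant, depending on $i$, from all hexagons of $Z_i$. Then the walks of length at most $2i+3$ with an end in one of these hexagons are unaffected. By Claim \ref{claim::4.4}, the values $u_0,\ldots,u_{2i+2}$ are preserved and $u_{2i+3}$ increases, a contradiction. So all but at most one of the unpaired $i$-branches lie within bounded distance of $Z_i$. Hence $d_i=O(1)$ and $|Z_{i+1}|=O(1)$, and $d_i\leq1$ if $Z_i=\emptyset$.
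\end{proof}

If $Z_i=\emptyset$, then $d_i\equiv N_i=L/2^i\pmod2$. By Claim \ref{claim::4.5}, it follows that $Z_0=\cdots=Z_h=\emptyset$ and $d_h=1$. Claim \ref{claim::4.4}, applied with $i=h$ and with $i=h+2$, now gives
$$u_j=\mu_jL\ \ (j\leq2h+2),\qquad u_{2h+3}=\mu_{2h+3}L-1,\qquad u_j=\mu_jL+O(1)\ \ (j\leq2h+5).$$
Since $\rho=\varphi_H(\rho)$ and $L=O(\rho^2)$, we deduce from \eqref{equ::7} that
\begin{equation}\label{equ::8}
\rho=\frac{8L-6}{\rho-3}-\frac{4L}{(\rho-3)^2}+\frac L{(\rho-3)^2}\sum_{j=0}^{2h+5}\mu_j\rho^{-j-1}-\rho^{-2h-6}+O(\rho^{-2h-7}).
\end{equation}
Consider the equation obtained from \eqref{equ::8} by dropping the last two terms and summing over all $j\geq0$. It does not depend on $h$. As in the proof of Theorem \ref{thm::2}, it has a formal solution $\sqrt n+\sum_{j\geq0}a_jn^{-j/2}$ with rational $a_j$. Omitting the terms with $j>2h+5$ changes only the $a_j$ with $j>2h+6$. For $\rho=\sqrt n+O(1)$, the difference of the two sides of this truncated equation has derivative $2+O(n^{-1/2})$ with respect to $\rho$. So the term $-\rho^{-2h-6}$ lowers the root by $\frac12n^{-h-3}+O(n^{-h-7/2})$. This is the stated formula.

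Thus $c_{2\nu}(n)$ equals $a_{2\nu}-\frac12$ if $n+5\equiv2^\nu\pmod{2^{\nu+1}}$, and it equals $a_{2\nu}$ if $2^{\nu+1}$ divides $n+5$. Any integer not divisible by $2^{\nu+1}$ has a multiple congruent to $2^\nu$ modulo $2^{\nu+1}$, and so it is not a period of $c_{2\nu}$.\qed

\subsection{Undecidability for apex graphs and for forbidden stars}

A \textit{Wang tile} is a unit square with colored sides. Berger \cite{Ber} proved that it is undecidable whether translates of a given finite set of Wang tiles can tile the plane with matching colors. By compactness, if they cannot, then some finite square cannot be tiled.

\begin{lem}\label{lem::7}
From a finite set of Wang tiles we can compute a finite family $\cF_0$ of connected graphs, containing $K_{1,5}$, with the following properties.
\begin{enumerate}[(i)]
\item If the tiles tile the plane, then there are $\cF_0$-free planar graphs of every order $m$ with $2m-O(\sqrt m)$ edges.
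\item Otherwise, there is an $\varepsilon>0$ such that every $\cF_0$-free graph has spectral radius at most $4-\varepsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the colors to be positive integers, odd on east and west sides and even on north and south sides. Let $O$ be the octahedron minus an edge, and let $O'$ be the square antiprism minus an edge of a square face. In each of these planar graphs, every edge lies in a triangle, two \textit{terminals} on a common face have degree $3$, and all other vertices have degree $4$.

A \textit{junction} is a vertex lying in no triangle. For a color $a$, a \textit{link of color $a$} from a junction $u$ to a junction $v$ is a chain consisting of $u$, then $a$ copies of $O$, then one copy of $O'$, and then $v$. Consecutive members of the chain are joined by a single edge, and each terminal is used once. Call a vertex $v$ of a $4$-regular graph \textit{good} if it lies on a link and, in case $v$ is a junction, the following conditions hold.
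\begin{enumerate}[(a)]
\item Exactly one odd link and one even link start at $v$, and exactly one odd link and one even link end at $v$. Their colors, in this order, are the east, north, west and south colors of a tile.
\item Writing $E$ and $N$ for the moves along the outgoing odd and even links, both $E(N(v))$ and $N(E(v))$ are well defined, and they are equal.
\end{enumerate}

The \textit{$r$-ball} at $v$ is the rooted graph formed by the edges incident with vertices at distance less than $r$ from $v$. For a computable $r$, whether $v$ is good is decided by its $r$-ball. Call an $r$-ball \textit{full} if its maximum degree is $4$ and all vertices at distance less than $r$ from its root have degree $4$. Let $\cF_0$ consist of $K_{1,5}$ and all full $r$-balls whose root is not good. A copy of a full $r$-ball in a $4$-regular graph is the whole $r$-ball at the image of its root. So a $4$-regular graph in which every vertex is good is $\cF_0$-free.

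(i) Given a tiling, replace each edge of the square grid, directed east or north, by the link whose color is that of the corresponding side. This gives an infinite planar $4$-regular graph in which every vertex is good. The part corresponding to a large square, padded with $O(\sqrt m)$ isolated vertices, is as required.

(ii) Let $H$ be $\cF_0$-free, and suppose that all vertices within distance $R$ of $v$ have degree $4$. Then all vertices within distance $R-r$ of $v$ are good. Choose a junction $v_0$ on a link through $v$, and place the tile of $E^iN^j(v_0)$ at the position $(i,j)$. By (a) and (b), this tiles a square of side $\Omega(R)$. Hence, for some $R$ depending only on the tiles, every vertex of $H$ is within distance $R$ of a vertex of degree at most $3$. All row sums of $A(H)^{R+1}$ are then at most $4^{R+1}-1$, which proves (ii).
\end{proof}

{\flushleft\it Proof of Theorem \ref{thm::6}.} The spectral radius is at least the average degree. So Lemma \ref{lem::7} shows that $\spex_{\cP}(n,\cF_0)=4-o(1)$ if and only if the tiles tile the plane. This proves (ii).

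For (i), let $\cF=\{K_{2,6}\}\cup\{K_1+F:F\in\cF_0\}$. No member of $\cF$ is contained in a star, and $k=1$. The graph $K_1+H$ is $\cF$-free if and only if $H$ is $\cF_0$-free, since $\Delta(H)\leq4$ already rules out $K_{2,6}$. By Theorem \ref{thm::1} and Lemma \ref{lem::2} (iii),
$$\spex_{\cC}(n,\cF)=\sqrt n+\frac1n\max e(H)+O(n^{-1/2}),$$
where the maximum is over the $\cF_0$-free graphs $H$ of order $n-1$ with $K_1+H\in\cC$. The last condition holds for every planar $H$. By Lemma \ref{lem::7}, the middle term tends to $2$ if the tiles tile the plane, and it is at most $2-\varepsilon/2$ otherwise. This completes the proof.\qed

\end{document}
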